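# A short proof of the Fröhlich–Schubnel state preparation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Schubnel proved that a finite-level atom converges to its ground state when its coupling to a massless Bose field is switched off slowly. Their proof uses a weak coupling limit, a diagrammatic resummation and a cluster expansion. We give a short, self-contained proof from one commutator identity and a scalar differential inequality for the energy of the atom. It also removes the smallness condition on the coupling, weakens the decay assumption, covers every initial state and gives a rate.

## 1. The result

### The model

Let $\mathcal H=\mathbb C^n\otimes\mathcal F$, where $n\ge2$ and $\mathcal F$ is the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$. Inner products are antilinear in the first argument, and we write $X$ for $X\otimes1$. The Hamiltonian is
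$$
H(t)=H_0+\lambda(t)\,G\otimes\big(a(\phi)+a^*(\phi)\big),\qquad H_0=H_S+\int\omega(q)\,a^*(q)a(q)\,d^3q .
$$
Here $\omega(q)=|q|$, the functions $\phi$ and $\phi/\sqrt\omega$ lie in $L^2$, and $G$ is a Hermitian matrix. The matrix $H_S$ has eigenvalues $E_1<\dots<E_n$, orthonormal eigenvectors $\varphi_j$ and eigenprojections $P_j$. Matrix elements refer to this basis. If $\Psi(t)$ is the evolution of the unit vector $\Psi$, we put
$$\langle X\rangle_t=\langle\Psi(t),X\Psi(t)\rangle .$$

There are three assumptions, with parameters $\alpha>1$ and $\gamma<0$.

**(A) Decay of correlations.** The function $f(t)=\langle\phi,e^{-it\omega}\phi\rangle$ satisfies $|f(t)|\le C(1+|t|)^{-\alpha}$.

It follows that
$$
\hat f(\nu)=\int_{\mathbb R}f(t)e^{i\nu t}\,dt=2\pi\int|\phi(q)|^2\,\delta(\omega(q)-\nu)\,d^3q
$$
is continuous. Since $\hat f/2\pi$ is the density of the spectral measure of $\omega$ in the vector $\phi$, it is nonnegative and vanishes for $\nu\le0$.

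**(B) Fermi golden rule.** For each $k\ge2$, $\ \sum_{j<k}|G_{jk}|^2\hat f(E_k-E_j)>0$.

**(C) Switching off.** $\lambda(t)=(t_0+t)^\gamma$, where $t_0=\lambda(0)^{1/\gamma}>0$.

### Previous results

The main theorem of Fröhlich and Schubnel is the following.

> **Theorem ([FS, Theorem 1.3.1]).** Assume (A)–(C) with $\alpha>2$ and $-1/2<\gamma<0$. If $\lambda(0)$ is small enough, then $\langle X\rangle_t\to\langle\varphi_1,X\varphi_1\rangle$ as $t\to\infty$, for every matrix $X$ and every unit vector $\Psi=\varphi\otimes\Omega$.

They also sketch extensions to certain initial states with finitely many photons and to positive temperature.

Their proof occupies Sections 2–4 and Appendices A–C of [FS], and it is the only one I know. It adapts the polymer expansion with which De Roeck and Kupiainen [DK1, DK2] proved relaxation at small constant coupling. One compares the dynamics with the Davies semigroup [Da] on intervals of length of order $\lambda^{-2}$ and applies spectral perturbation theory on each interval. One then resums the Feynman diagrams that join different intervals and verifies the Kotecký–Preiss criterion.

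Later work on master equations treats *constant* coupling. Merkli [M1, M2] proved by resonance theory that the Davies approximation is accurate uniformly in time. Nathan and Rudner [NR] used Wick's theorem to bound the error in the Redfield equation for Gaussian baths; see also [ML, AN]. Ikeuchi and Mori [IM] bounded, uniformly in time, the error in passing from the Redfield equation to a Lindblad equation, for exponentially decaying correlations.

### What is new

**Theorem 1.** *Assume (A)–(C) with $\alpha>1$, $-1/2\le\gamma<0$ and any $\lambda(0)>0$. Then for every unit vector $\Psi\in\mathcal H$ and every matrix $X$,*
$$\lim_{t\to\infty}\langle X\rangle_t=\langle\varphi_1,X\varphi_1\rangle .$$
*If moreover $\alpha>2$, $\gamma>-1/2$ and $\Psi=\varphi\otimes\Omega$, then $1-\langle P_1\rangle_t=O(\lambda(t)^2)$.*

This contains the theorem of [FS]. The main contribution is the proof, which has three steps.

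1. The annihilation operator commutes with the exact propagator up to $O(\lambda)$, over time intervals of any length.
2. Therefore the atom obeys the Redfield equation at all times, with an error $o(\lambda^2)$.
3. Therefore its energy, after a correction of size $\lambda^2$, satisfies $v'\le-\kappa\lambda^2v+o(\lambda^2)$. Since $\int\lambda^2=\infty$, it tends to its minimum.

No diagrams, cluster expansion, weak coupling limit theorem or spectral analysis of a generator are used. The proof relies on none of the results quoted above.

The tools are classical. Step 1 is the Heisenberg equation of the field, known in constructive field theory as the pull-through formula. The conclusion of Step 2 is a variable-coupling analogue of the error bound of [NR]. The correction in Step 3 is the perturbed test function of averaging theory [Ku].

Section 4 is not needed for Theorem 1. It shows that the condition $\gamma\ge-1/2$ is sharp, and it proves the positive temperature extension. The argument uses $\lambda(t)\to0$, so it does not reprove the constant-coupling results of [DK1, DK2].

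## 2. Preliminaries

Constants $C$, and those implicit in $O(\cdot)$, may depend on the model and on $\Psi$, but never on a time variable.

### The interaction picture

Put
$$
X(t)=e^{itH_S}Xe^{-itH_S},\qquad \phi_t=e^{it\omega}\phi,\qquad a_t=a(\phi_t),\qquad V(t)=\lambda(t)\,G(t)\,(a_t+a_t^*).
$$
The operators $a_t$ commute with atomic matrices. The canonical commutation relations give
$$
[a_r,V(s)]=\lambda(s)f(r-s)\,G(s).\tag{1}
$$

We recall the standard construction of the propagator, in order to fix a domain. Let $\mathcal D$ be the space of vectors $\xi$ whose $m$-photon components satisfy $\|\xi\|_b:=\sum_mb^m\|\xi_m\|<\infty$ for all $b\ge1$. The operators $a_t$, $a_t^*$ and $V(t)$ act continuously on $\mathcal D$ and depend continuously on $t$. For $s,t\ge0$ define
$$
W(t,s)=\sum_{k\ge0}(-i)^k\int_s^tdu_1\cdots\int_s^{u_{k-1}}du_k\;V(u_1)\cdots V(u_k).
$$
Applied to an $m$-photon unit vector, the $k$-th term has $\|\cdot\|_b$-norm at most
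$$
b^{m+k}\,\frac{(C|t-s|)^k}{k!}\sqrt{\frac{(m+k)!}{m!}}\ \le\ (2b)^{m+k}\,\frac{(C|t-s|)^k}{\sqrt{k!}} .
$$
So the series converges on $\mathcal D$, maps $\mathcal D$ into itself, and can be differentiated term by term:
$$
\partial_tW(t,s)=-iV(t)W(t,s),\qquad \partial_sW(t,s)=iW(t,s)V(s).\tag{2}
$$
By (2) and the symmetry of $V$, the maps $W(t,s)$ are isometric and $W(t,r)W(r,s)=W(t,s)$. Thus they extend to unitaries.

Put $\psi(t)=e^{itH_0}\Psi(t)$. If $\Psi$ is in the domain of $H_0$, then $i\psi'=V\psi$, so $\langle W(t,0)\xi,\psi(t)\rangle$ is constant for each $\xi\in\mathcal D$. Hence for such $\Psi$, and by continuity for all $\Psi$,
$$
\psi(t)=W(t,0)\Psi,\qquad \langle X\rangle_t=\langle\psi(t),X(t)\psi(t)\rangle .
$$
All computations below take place in $\mathcal D$.

### Reduction to a dense set of initial states

By unitarity, replacing $\Psi$ by another unit vector $\Psi'$ changes $\langle X\rangle_t$ by at most $2\|X\|\|\Psi-\Psi'\|$, for all $t$. It therefore suffices to prove convergence for a dense set of unit vectors. **From now on we assume**
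$$
\Psi\in\mathcal D,\qquad \|a_t\Psi\|\le C(1+t)^{-\alpha}\quad(t\ge0).\tag{3}
$$
This holds for $\Psi=\varphi\otimes\Omega$, where $a_t\Psi=0$.

To see that (3) defines a dense subspace, consider the $g\in L^2$ with $\langle\phi_t,g\rangle=O((1+t)^{-\alpha})$. They form a linear space. It contains every $\phi_s$, by (A), and every vector orthogonal to all the $\phi_s$, so it is dense. For such $g_j$, the vectors $\varphi\otimes a^*(g_1)\cdots a^*(g_m)\Omega$ satisfy (3) by the commutation relations. Their span is dense in $\mathcal H$.

### Elementary bounds

Fix $\theta\in(0,1]$ with $\theta<\alpha-1$, so that $\int_0^\infty u^\theta|f(u)|\,du<\infty$. When $\alpha>2$, as in [FS], take $\theta=1$. Since $-1/2\le\gamma<0$,
$$
\frac1{1+t}\le C\lambda(t)^2,\qquad |\lambda'|\le C\lambda^3,\qquad \lambda(t/2)\le2\lambda(t),\qquad \int_0^t\lambda\le C(1+t)\lambda(t).\tag{4}
$$
By (A), (3) and (4), the initial field and the distant past contribute little:
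$$
\|a_t\Psi\|+\int_0^{t/2}|f(t-s)|\,\lambda(s)\,ds+\lambda(t)\int_{t/2}^\infty|f(u)|\,du\ \le\ C(1+t)^{1-\alpha}\lambda(t)\ \le\ C\lambda(t)^{1+2\theta}.\tag{5}
$$
Since $\lambda(s)\le2\lambda(t)$ for $s\ge t/2$, and $f$ is integrable, it follows that
$$
\int_0^\infty|f(t-s)|\,\lambda(s)\,ds\le C\lambda(t).\tag{6}
$$

## 3. Proof of Theorem 1

### Step 1. The annihilation operator almost commutes with the propagator

**Lemma 2.** *For all $r,s,t\ge0$, on $\mathcal D$,*
$$
[a_r,W(t,s)]=-i\int_s^t\lambda(u)f(r-u)\,W(t,u)\,G(u)\,W(u,s)\,du.\tag{7}
$$
*Consequently, for every matrix $B$,*
$$
\|a_r\psi(t)\|\le C\lambda(r),\qquad \|a_rW(r,t)B\psi(t)\|\le C\|B\|\lambda(r).\tag{8}
$$

*Proof.* By (2), the derivative of $W(t,u)\,a_r\,W(u,s)$ in $u$ is $-iW(t,u)[a_r,V(u)]W(u,s)$. Insert (1) and integrate to get (7).

By (6), the right side of (7) has norm at most $C\lambda(r)$. For each bound in (8), commute $a_r$ to the right until it reaches $\Psi$. It passes at most two propagators, and $\|a_r\Psi\|\le C\lambda(r)$ by (5). ∎

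### Step 2. The Redfield equation holds at all times

Define a matrix $A$ and two linear maps on matrices by
$$
A=\int_0^\infty f(u)\,G(-u)\,du,\qquad \mathcal LX=i[H_S,X],\qquad \mathcal RX=[G,X]A+A^*[X,G].
$$

**Lemma 3.** *For every matrix $X$,*
$$
\frac d{dt}\langle X\rangle_t=\langle\mathcal LX\rangle_t+\lambda(t)^2\langle\mathcal RX\rangle_t+O\big(\lambda(t)^{2+2\theta}\|X\|\big).
$$

*Proof.* By linearity we may assume $X=X^*$ and $\|X\|\le1$. Then $B=i[G,X]$ is Hermitian, and (2) gives
$$
\frac d{dt}\langle X\rangle_t=\langle\mathcal LX\rangle_t+2\lambda(t)\operatorname{Re}J(t),\qquad J(t)=\langle B(t)\psi(t),\,a_t\psi(t)\rangle .\tag{9}
$$
Fix $t$ and put
$$
\xi(r)=W(r,t)B(t)\psi(t),\qquad K_s(r)=\lambda(r)\,\langle\xi(r),G(s)\psi(r)\rangle .
$$
By (7),
$$
a_t\psi(t)=W(t,0)a_t\Psi-i\int_0^tf(t-s)\,\lambda(s)\,W(t,s)G(s)\psi(s)\,ds.\tag{10}
$$
By (5), the first term and the part of the integral with $s<t/2$ are $O(\lambda(t)^{1+2\theta})$. So
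$$
J(t)=-i\int_{t/2}^tf(t-s)\,K_s(s)\,ds+O(\lambda(t)^{1+2\theta}).\tag{11}
$$

We now replace $K_s(s)$ by $K_s(t)$. Both $\xi$ and $\psi$ solve the Schrödinger equation with Hamiltonian $V$. With $Z=i[G(r),G(s)]$, we therefore have
$$
K_s'(r)=\lambda'(r)\langle\xi(r),G(s)\psi(r)\rangle+\lambda(r)^2\Big(\langle\xi(r),Z\,a_r\psi(r)\rangle+\langle a_r\xi(r),Z\psi(r)\rangle\Big).
$$
By (4) and (8), $|K_s'(r)|\le C\lambda(r)^3$. Also $|K_s(r)|\le C\lambda(r)$. Hence, for $t/2\le s\le t$,
$$
|K_s(s)-K_s(t)|\le C\lambda(t)\min\{1,\ \lambda(t)^2(t-s)\}\le C\lambda(t)^{1+2\theta}(t-s)^\theta .
$$
Since $u^\theta f(u)$ is integrable, the replacement changes (11) by $O(\lambda(t)^{1+2\theta})$.

Finally, $K_s(t)=\lambda(t)\langle B\,G(s-t)\rangle_t$. Substitute $u=t-s$ and use (5) to extend the integral to $0\le u<\infty$. Since $-iB=[G,X]$, we obtain
$$
J(t)=\lambda(t)\,\langle[G,X]A\rangle_t+O(\lambda(t)^{1+2\theta}).
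$$
Inserting this into (9) proves the lemma. ∎

### Step 3. The energy of the atom tends to its minimum

Adding a constant to $H_S$ only changes a phase, so let $E_1=0$. Put
$$c(\nu)=\int_0^\infty f(u)e^{i\nu u}\,du .$$
Then $A_{jk}=G_{jk}\,c(E_k-E_j)$. Since $f(-u)=\overline{f(u)}$, we have $2\operatorname{Re}c=\hat f$. The Hermitian matrix $\mathcal RH_S$ therefore has diagonal entries
$$
(\mathcal RH_S)_{kk}=2\operatorname{Re}\sum_j[G,H_S]_{kj}A_{jk}=-\sum_{j<k}(E_k-E_j)\,|G_{jk}|^2\,\hat f(E_k-E_j).
$$
These vanish for $k=1$, and by (B) they are strictly negative for $k\ge2$. So the diagonal part $\Delta$ of $\mathcal RH_S$ satisfies
$$\Delta\le-\kappa H_S\qquad\text{for some }\kappa>0 .$$

To remove the off-diagonal part, define the Hermitian matrix $Y$ by
$$Y_{kk}=0,\qquad Y_{jk}=\frac{i\,(\mathcal RH_S)_{jk}}{E_j-E_k}\quad(j\ne k).$$
Then $\mathcal RH_S+\mathcal LY=\Delta$. Consider the bounded real function
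$$
v(t)=\langle H_S\rangle_t+\lambda(t)^2\langle Y\rangle_t .
$$
Apply Lemma 3 to $H_S$ and to $Y$. Since $\mathcal LH_S=0$ and $|\lambda\lambda'|\le C\lambda^4\le C\lambda^{2+2\theta}$, we get
$$
v'=\lambda^2\langle\Delta\rangle_t+O(\lambda^{2+2\theta})\ \le\ -\kappa\lambda^2v+C\lambda^{2+2\theta}.
$$
On an interval $[s,t]$ the last term is at most $C\lambda(s)^{2\theta}\lambda^2$. Integrating, and using $\langle H_S\rangle_t=v(t)+O(\lambda(t)^2)$, gives
$$
0\le\langle H_S\rangle_t\le C\exp\Big(-\kappa\int_s^t\lambda^2\Big)+C\lambda(s)^{2\theta}\qquad(0\le s\le t).\tag{12}
$$

By (4), $\int_s^\infty\lambda^2=\infty$. Letting $t\to\infty$ and then $s\to\infty$ shows that $\langle H_S\rangle_t\to0$. Since $H_S\ge E_2(1-P_1)$, it follows that $(1-P_1)\Psi(t)\to0$. Hence
$$
\langle X\rangle_t=\langle P_1XP_1\rangle_t+o(1)=\langle\varphi_1,X\varphi_1\rangle+o(1).
$$

For the rate, take $\theta=1$ and $s=t/2$ in (12). If $\gamma>-1/2$, then $\int_{t/2}^t\lambda^2\ge t\lambda(t)^2/2$ grows like a positive power of $t$. The exponential term then decays faster than any power, so $1-\langle P_1\rangle_t=O(\lambda(t)^2)$. This proves Theorem 1. ∎

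## 4. Two complements

### The range of $\gamma$ is sharp

**Proposition 4.** *Assume (A) and (C) with $\alpha>1$ and $\gamma<-1/2$. For all sufficiently small $\lambda(0)$, the conclusion of Theorem 1 fails for $\Psi=\varphi_2\otimes\Omega$.*

*Proof.* The identities (9) and (10) hold for every $\gamma<0$. With $X=P_1$ they give
$$
\Big|\frac d{dt}\langle P_1\rangle_t\Big|\le4\|G\|^2\lambda(t)\int_0^t|f(t-s)|\,\lambda(s)\,ds .
$$
Since $\langle P_1\rangle_0=0$, Young's inequality yields
$$
\sup_t\,\langle P_1\rangle_t\le4\|G\|^2\|f\|_{L^1}\int_0^\infty\lambda^2=\frac{4\|G\|^2\|f\|_{L^1}}{|1+2\gamma|}\,\lambda(0)^{2+1/\gamma}.
$$
The exponent $2+1/\gamma$ is positive, so this is less than $1$ for small $\lambda(0)$. ∎

### Positive temperature

Let $0<\beta<\infty$ and $N=(e^{\beta\omega}-1)^{-1}$. In the Araki–Woods representation [AW], the thermal state of the field is the vacuum of the Fock space over $L^2\oplus L^2$. One replaces $\omega$ by $\omega\oplus(-\omega)$, and $\phi$ by $\sqrt{1+N}\,\phi\oplus\sqrt N\,\bar\phi$. The correlation function becomes
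$$
f_\beta(t)=\int|\phi(q)|^2\big((1+N)e^{-it\omega}+Ne^{it\omega}\big)\,d^3q .
$$
As in [FS, Section 5.2], the dynamics is defined by the Dyson series, that is, by $W$. Condition (B) is unchanged, since at positive frequencies the spectral density is only multiplied by $1+N$. Let $\rho=e^{-\beta H_S}/\operatorname{tr}e^{-\beta H_S}$.

**Theorem 5.** *Assume (A) for $f_\beta$ with $\alpha>1$, (B), and (C) with $-1/2\le\gamma<0$ and any $\lambda(0)>0$. Then $\langle X\rangle_t\to\operatorname{tr}(\rho X)$ for every matrix $X$ and every initial unit vector.*

*Proof.* Write $f$ for $f_\beta$. Then $\hat f\ge0$ and $\hat f(-\nu)=e^{-\beta\nu}\hat f(\nu)$. The construction of $W$, the reduction to (3), and Lemmas 2 and 3 hold verbatim. We replace Step 3 by a standard finite-dimensional argument, whose ideas come from [Da, Li, Sp].

*Averaging.* Write $G=\sum_\nu G_\nu$, where $G_\nu=\sum_{E_k-E_j=\nu}P_jGP_k$. Then $G_\nu^*=G_{-\nu}$, $\mathcal LG_\nu=-i\nu G_\nu$, and
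$$
\mathcal RX=\sum_{\mu,\nu}\Big(c(\nu)[G_\mu^*,X]G_\nu+\overline{c(\nu)}\,G_\nu^*[X,G_\mu]\Big).
$$
Since $\mathcal L$ is a derivation, each term, viewed as a map $\mathcal T$ on matrices, satisfies $[\mathcal L,\mathcal T]=\pm i(\mu-\nu)\mathcal T$. So the terms with $\mu\ne\nu$ are commutators with $\mathcal L$. Thus $\mathcal R=\mathcal M-[\mathcal L,\mathcal Y]$ for some linear map $\mathcal Y$, where
$$
\mathcal MX=\sum_\nu\Big(\hat f(\nu)\,G_\nu^*XG_\nu-c(\nu)\,XG_\nu^*G_\nu-\overline{c(\nu)}\,G_\nu^*G_\nu X\Big).
$$

*Dissipation.* We have $G_\nu\rho=e^{-\beta\nu}\rho G_\nu$. Hence $\rho$ commutes with each $G_\nu^*G_\nu$, and
$$\hat f(\nu)\,G_\nu\rho\, G_\nu^*=\hat f(-\nu)\,G_{-\nu}^*G_{-\nu}\,\rho .$$
Summing over $\nu$ gives $\operatorname{tr}(\rho\,\mathcal MX)=0$ for all $X$. Direct expansion gives
$$
\mathcal M(X^*X)-(\mathcal MX)^*X-X^*\mathcal MX=\sum_\nu\hat f(\nu)\,[G_\nu,X]^*[G_\nu,X].
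$$
For the inner product $(X,Z)=\operatorname{tr}(\rho X^*Z)$, we therefore have
$$
\operatorname{Re}(X,\mathcal LX)=0,\qquad 2\operatorname{Re}(X,\mathcal MX)=-\sum_\nu\hat f(\nu)\,\big([G_\nu,X],[G_\nu,X]\big).
$$
The last sum vanishes exactly on the commutant $\mathcal C$ of $\{G_\nu:\hat f(\nu)>0\}$. This is a $*$-algebra invariant under $\mathcal L$, so it is spanned by eigenvectors of $\mathcal L$. Let $X\in\mathcal C$ satisfy $\mathcal LX=i\mu X$.

- If $\mu=0$, then $X$ is diagonal. By (B), for each $k\ge2$ there is $j<k$ with $X_{kk}=X_{jj}$. So $X$ is scalar.
- If $\mu\ne0$, then $X$ is strictly triangular, and $X^*X\in\mathcal C$ is diagonal. So $X^*X$ is both scalar and singular, and $X=0$.

Thus $\mathcal C=\mathbb C1$. The subspace $\{X:\operatorname{tr}\rho X=0\}$ is invariant under $\mathcal L$ and $\mathcal M$, and on it $\operatorname{Re}(X,\mathcal MX)\le-\kappa(X,X)$ for some $\kappa>0$.

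*Conclusion.* We may assume $\operatorname{tr}\rho X=0$ and $\|X\|\le1$. Fix $t$ and solve
$$\partial_rX_r=-(\mathcal L+\lambda(r)^2\mathcal M)X_r,\qquad X_t=X .$$
Then $\|X_r\|\le C\exp(-\kappa\int_r^t\lambda^2)$ for $0\le r\le t$. By Lemma 3 and $\mathcal R=\mathcal M-[\mathcal L,\mathcal Y]$,
$$
\frac d{dr}\big\langle X_r+\lambda(r)^2\,\mathcal YX_r\big\rangle_r=O\big(\lambda(r)^{2+2\theta}\|X_r\|\big).
$$
Integrating over $[s,t]$ bounds $|\langle X\rangle_t|$ by the right side of (12). Let $t\to\infty$ and then $s\to\infty$. ∎
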